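\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\whp}{\textsf{whp}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extinction of epidemics on random graphs by counting subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhamidi, Nam, Nguyen and Sly that the contact process with a small infection rate $\lambda$ dies out on a Galton-Watson tree whose offspring distribution has an exponential tail. The proof rests on one inequality, valid on every graph: the expected survival time from a vertex is at most the sum of $\lambda^{\#\text{edges}}$ over the subtrees containing that vertex. The inequality follows from detailed balance for a dominating chain. Since it allows cycles, it also reduces short survival on random graphs to a first moment count. In an independent part, we reprove the long survival theorems of the same authors by a depth-first search.
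\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the contact process of Harris \cite{harris}, a set of infected vertices of a graph evolves by two independent mechanisms:
\begin{itemize}
\item an infected vertex recovers at rate $1$;
\item an infected vertex transmits the infection along each incident edge at rate $\lambda$.
\end{itemize}
When the degrees are bounded, comparison with a branching process shows that the infection dies out for small $\lambda$. This comparison fails for unbounded degrees, because the infection can persist around a vertex of degree $d$ for a time exponential in $d$. Huang and Durrett \cite{hd} showed that on a Galton-Watson tree whose offspring distribution has no exponential moment, the process can survive for every $\lambda>0$. The main theorem of Bhamidi, Nam, Nguyen and Sly \cite{bnns} is the converse. Our purpose is to give a simple proof of it.

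\begin{theorem}\label{thm:gw}
Let $\cT$ be a Galton-Watson tree whose offspring variable $\xi$ satisfies $M:=\E e^{c\xi}<\infty$ for some $c>0$. If $\lambda\le (e^c-1)/M$, then the contact process started from the root of $\cT$ dies out almost surely. Its survival time, averaged over both the tree and the process, has mean at most $M$.
\end{theorem}

We deduce it from a bound for deterministic graphs. A \emph{subtree} of a graph $G$ is a finite connected acyclic subgraph, not necessarily induced, and $\|S\|$ denotes the number of edges of a subtree $S$. For a vertex $\rho$, let $\cS_\rho$ be the set of subtrees containing $\rho$, including the one-vertex tree $\{\rho\}$, and set
\[
Z_\rho(G)=\sum_{S\in\cS_\rho}\lambda^{\|S\|}.
\]

\begin{theorem}\label{thm:bound}
On any locally finite graph $G$, the survival time $\tau_\rho$ of the contact process started from $\rho$ satisfies $\E\tau_\rho\le Z_\rho(G)$.
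\end{theorem}

Both theorems are proved in Section \ref{sec:gw}, which is about a page long.

The paper \cite{bnns} also treats the random graph $\cG(n,\mu)$ with degree distribution $\mu$, defined in Section \ref{sec:rg}, under the assumptions
\begin{equation}\label{eq:mu}
\E D(D-2)>0\quad\text{and}\quad \E D^2<\infty,\qquad\text{where }D\sim\mu.
\end{equation}
We reprove its two theorems on this model as well. In both, $\tau$ is the survival time on $\cG(n,\mu)$ when every vertex is infected at time $0$.

\begin{theorem}\label{thm:exp}
Assume \eqref{eq:mu}, and that $\E e^{cD}<\infty$ for some $c>0$. There are constants $0<\underline\lambda\le\overline\lambda<\infty$, depending only on $\mu$, with the following properties.
\begin{enumerate}
\item If $\lambda<\underline\lambda$ and $\omega_n\to\infty$, then $\tau\le \omega_n n$ \whp. In particular $\tau\le n^{1+o(1)}$ \whp.
\item If $\lambda>\overline\lambda$, then $\tau=e^{\Theta(n)}$ \whp.
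\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:subexp}
Assume \eqref{eq:mu}, and that $\E e^{cD}=\infty$ for every $c>0$. Then $\tau=e^{\Theta(n)}$ \whp\ for every $\lambda>0$.
\end{theorem}

\subsection{Related works}

The proof of Theorem \ref{thm:gw} in \cite{bnns} is a recursion on the process. It attaches a permanently infected parent to the root and suppresses some recoveries at the root. It then splits the survival time into a geometric number of excursions, identifies each excursion with a product of chains on shallower trees, and compares their stationary laws. A second recursion, for a delayed process, gives the passage to the infinite tree. For random graphs, local neighborhoods are dominated by branching processes with added cycles, and both recursions are repeated on those.

The simplest earlier treatment that we know is that of Komj\'athy, Seiler and Valesin \cite{ksv}, written for trees of cliques. They use a \emph{reinforced} process, in which all ancestors of an infected vertex are kept infected. They bound its survival time by a tree recursion following \cite{bnns}, and reach the infinite graph by monotone convergence, with no delayed process. We take the limit in the same way.

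On a tree, the chain that we use is this reinforced process. It is also a rooted version of the \emph{uniform model} of Puha \cite{puha}, who used its reversibility to study survival and expected extinction times on homogeneous trees. So neither the chain on a tree nor its reversibility is new. Our contribution is to observe that reversibility replaces the whole recursive analysis of the process, and that a suitable version of the chain is still reversible on graphs with cycles. We do not improve the known thresholds: the inequality satisfied by our subtree count is the one that \cite{bnns} derives for survival times. Sharper estimates, by longer arguments, are in \cite{nns,ns}.

Our proof of long survival combines familiar tools. Persistence on stars and transmission between them go back to \cite{pemantle,bbcs,cd}, and rows of stars are used in \cite{hd,ns,bkv}. Trees of stars or cliques of linear size are embedded in random graphs in \cite{mmvy,ksv}. Finding long paths by depth-first search follows \cite{ks}; see \cite{efmn} for the configuration model. The contour argument is the standard one for oriented percolation \cite{durrett}. We prove the versions that we need.

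\subsection{Main techniques}

We cover the infected set by a rooted subtree, which grows along infections and shrinks only at its leaves. Every move of this subtree can be undone by a single move, and the rates of the two are $\lambda$ and $1$. Hence $\lambda^{\|S\|}$ is a reversible measure, and the mean time to reach the empty state is exactly $Z_\rho(G)$. This is the only step of the extinction proofs that involves the dynamics. What remains is to estimate the expected number of subtrees.

For long survival, we find a path of linear length with large stars at bounded distances along it, and compare the infection on it with oriented percolation. This takes the place of the embedded expanders of \cite{bnns}.

\subsection{Organization}

Section \ref{sec:prelim} recalls standard facts. Section \ref{sec:gw} proves Theorems \ref{thm:gw} and \ref{thm:bound}, and Section \ref{sec:short} proves Theorem \ref{thm:exp}(1). Sections \ref{sec:long} and \ref{sec:structure} are independent of these two and prove Theorems \ref{thm:exp}(2) and \ref{thm:subexp}.

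\subsection{Notations}

We write \whp\ for ``with probability tending to $1$ as $n\to\infty$'', the probability being over both the graph and the process. By Markov's inequality, such a statement also holds in the quenched sense: for all graphs outside a set of probability $o(1)$, the conditional probability is $1-o(1)$. Constants in $O$, $\Omega$ and $\Theta$ may depend on $\mu$ and $\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphical representation}

Let $G=(V,E)$ be locally finite, with loops and parallel edges allowed. We use the usual construction \cite{liggett}. Each vertex carries a Poisson process of \emph{recovery marks} of rate $1$, and each edge carries, in each direction, a Poisson process of \emph{arrows} of rate $\lambda$. All these processes are independent.

Write $(u,t)\to(v,t')$ if one can travel from $u$ at time $t$ to $v$ at time $t'$ by moving forward in time and following finitely many arrows, without meeting a recovery mark. The process started from $A\subset V$ and its survival time are
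\[
X^A_t=\{v:(u,0)\to(v,t)\text{ for some }u\in A\},\qquad \tau_A=\sup\{t:X_t^A\ne\emptyset\}.
\]
Restricting to a subgraph can only decrease $X_t^A$. On a finite graph $\tau_V=\max_v\tau_v$. If $G_L$ is the ball of radius $L$ around $\rho$, then
\begin{equation}\label{eq:limit}
\tau_\rho(G_L)\uparrow\tau_\rho(G)\qquad\text{as }L\to\infty,
\end{equation}
because each path uses finitely many edges.

There is no explosion on a Galton-Watson tree with $\E\xi<\infty$. Indeed, the expected number of vertices reached from the root by time $t$ is at most $\sum_k(\E\xi)^k(\lambda t)^k/k!<\infty$.

\subsection{Random graphs}\label{sec:rg}

To form $\cG(n,\mu)$, draw i.i.d.\ degrees $d_1,\dots,d_n$ from $\mu$, conditioned to have an even sum $2m$, and choose a uniform simple graph with these degrees. The parity condition has probability bounded away from $0$ for those $n$ for which it is possible. Hence, whenever $\E|f(D)|<\infty$,
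\begin{equation}\label{eq:lln}
\frac1n\sum_{v=1}^n f(d_v)\longrightarrow \E f(D)
\end{equation}
in probability. By passing to almost surely convergent subsequences, we may treat the degrees as deterministic and assume \eqref{eq:lln} for the countably many functions $f$ used below.

In the \emph{configuration model}, vertex $v$ has $d_v$ half-edges, and the $2m$ half-edges are paired uniformly at random. Conditioned on being simple, the resulting graph is uniform. By Janson's theorem \cite{janson}, if $m\to\infty$ and $\sum_v d_v^2=O(m)$, then the probability of being simple has a positive lower limit. So it suffices to prove our \whp\ statements for the configuration model.

\section{Extinction in Galton-Watson trees}\label{sec:gw}

\subsection{Expected survival time on an arbitrary graph}

Let $G$ be finite, and regard every $S\in\cS_\rho$ as rooted at $\rho$.

\begin{definition}[Subtree chain]
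The chain $(Y_t)$ on $\cS_\rho\cup\{\emptyset\}$ starts at $\{\rho\}$ and is driven by the graphical representation as follows.
\begin{itemize}
\item At an arrow from a vertex of $Y_t$ to a vertex $v$ outside $Y_t$, add $v$ and the edge carrying the arrow.
\item At a recovery mark of a vertex of $Y_t$ that has no children in $Y_t$, delete that vertex and the edge to its parent. (If the vertex is $\rho$, the chain moves from $\{\rho\}$ to $\emptyset$.)
\end{itemize}
All other arrows and marks are ignored. From $\emptyset$, the chain jumps to $\{\rho\}$ at rate $1$, using an independent clock.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By \eqref{eq:limit} and monotone convergence, we may assume that $G$ is finite. Let $\sigma$ be the first time that $Y_t=\emptyset$. Up to time $\sigma$, every infected vertex belongs to $Y_t$. Indeed, after an arrow from an infected vertex, its target lies in $Y_t$; and a vertex leaves $Y_t$ only at one of its own recovery marks, after which it is healthy. Hence $\tau_\rho\le\sigma$.

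The chain is irreducible, and its moves come in opposite pairs. A leaf and its edge are added at rate $\lambda$ and deleted at rate $1$, while both moves between $\emptyset$ and $\{\rho\}$ have rate $1$. Thus the weights $w(S)=\lambda^{\|S\|}$ and $w(\emptyset)=1$ satisfy detailed balance, and the stationary law $\pi$ has
\[
\pi(\emptyset)=\frac1{1+Z_\rho(G)}.
\]
For a finite irreducible chain, the mean return time to a state $x$ with jump rate $q_x$ is $1/(q_x\pi(x))$ \cite[Theorem 3.5.3]{norris}. For $x=\emptyset$ we have $q_x=1$, and the mean return time is $1+\E\sigma$. Therefore $\E\tau_\rho\le\E\sigma=Z_\rho(G)$.
\end{proof}

\subsection{Counting subtrees}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
Let $\cT_L$ be $\cT$ truncated at depth $L$, and let $z_L=\E Z_\rho(\cT_L)$, where $\rho$ is the root. To choose a subtree containing $\rho$, we decide for each child of $\rho$ either to omit it, or to take the edge leading to it together with a subtree rooted at it. The trees below the children are independent, so
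\[
z_0=1\le M,\qquad z_{L+1}=\E(1+\lambda z_L)^{\xi}.
\]
If $z_L\le M$, then $1+\lambda z_L\le e^c$, and hence $z_{L+1}\le M$. Theorem \ref{thm:bound} and monotone convergence now give $\E\tau_\rho\le\E Z_\rho(\cT)=\lim_L z_L\le M$. In particular $\tau_\rho<\infty$ almost surely.
\end{proof}

\section{Short survival in random graphs}\label{sec:short}

Since Theorem \ref{thm:bound} allows cycles, we can apply it directly to the configuration model $G$.

\begin{lemma}\label{lem:count}
Let $s>1$ and $B=\sum_u d_us^{d_u-1}$. If $2e\lambda B\le(s-1)m$, then $\E Z_v(G)\le 2s^{d_v}$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $N_r$ be the number of sets of $r$ disjoint pairs of half-edges that would form a subtree containing $v$. Given such a set, list the vertices of the tree as $v_0=v,v_1,\dots,v_r$ in breadth-first order, using a fixed ordering of the half-edges. Record the set $F_i$ of half-edges of $v_i$ that lead to its children and, for $i\ge1$, the half-edge $h_i$ of $v_i$ that leads to its parent. The record determines the pairs, because $h_i$ is paired with the $i$-th half-edge in the concatenated list $F_0,F_1,\dots,F_r$.

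Give a record the weight $\prod_i(s-1)^{|F_i|}$, which equals $(s-1)^r$. Now sum this product over all choices without constraints. The set $F_0$ contributes $s^{d_v}$, and each $(h_i,F_i)$ contributes $B$. Therefore $N_r(s-1)^r\le s^{d_v}B^r$.

For $r\le m$, any $r$ given disjoint pairs are all present with probability
\[
\prod_{i=1}^r\frac1{2m-2i+1}\le\frac1{m(m-1)\cdots(m-r+1)}\le (m!)^{-r/m}\le\Big(\frac em\Big)^r.
\]
It follows that
\[
\E Z_v(G)\le s^{d_v}\sum_{r\ge0}\Big(\frac{e\lambda B}{(s-1)m}\Big)^r\le 2s^{d_v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(1)]
Fix $s\in(1,e^c)$ and let $\underline\lambda=(s-1)\E D/(4e\,\E[Ds^{D-1}])>0$. For $\lambda<\underline\lambda$, the hypothesis of Lemma \ref{lem:count} holds for large $n$ by \eqref{eq:lln}. Then Theorem \ref{thm:bound} gives
\[
\E\tau\le\sum_v\E\tau_v\le2\sum_v s^{d_v}=O(n),
\]
and Markov's inequality finishes the proof.
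\end{proof}

\begin{remark}
For the Erd\H os-R\'enyi graph $\cG_{n,d/n}$, Cayley's formula makes the count immediate. If $\lambda\le1/(ed)$, then
\[
\E\tau\le n\sum_{j\ge1}\binom{n-1}{j-1}j^{j-2}\Big(\frac{\lambda d}n\Big)^{j-1}\le n\sum_{j\ge1}\frac{j^{j-1}}{j!}e^{1-j}=en.
\]
Our proof of Theorem \ref{thm:exp}(2) also applies to this graph when $d>1$. Given its degrees, the graph is uniform, and the degrees satisfy \eqref{eq:lln} with $\mu$ Poisson of mean $d$.
\end{remark}

\section{Long survival in random graphs}\label{sec:long}

\subsection{A structural lemma}

\begin{definition}[Caterpillar]
A \emph{$(k,R)$-caterpillar} with \emph{hubs} $u_1,\dots,u_\ell$ is a tree consisting of a path from $u_1$ to $u_\ell$ that visits the hubs in order, together with $k$ further leaves attached to each hub. Consecutive hubs are required to be at distance at most $R$.
\end{definition}

The next lemma is proved in Section \ref{sec:structure}.

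\begin{lemma}\label{lem:structure}
Assume \eqref{eq:mu}. There is a constant $C=C(\mu)$ with the following property. For every $k\ge1$ with $\mu(k+2)>0$, there are $\beta>0$ and an integer $R\le C\big(1+\log\frac1{\mu(k+2)}\big)$ such that \whp\ the configuration model contains a $(k,R)$-caterpillar with at least $\beta n$ hubs.
\end{lemma}

\subsection{Survival on a caterpillar}

Call the pair $(k,R)$ \emph{good} for $\lambda$ if there is a time $T>0$ such that, in every $(k,R)$-caterpillar with just two hubs $u$ and $v$,
\begin{equation}\label{eq:good}
\P\big((u,0)\to(v,T)\big)\ge1-2^{-16}.
\end{equation}

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item Every pair $(k,R)$ is good for all sufficiently large $\lambda$.
\item For every $\lambda>0$ there is $\delta>0$ such that $(k,R)$ is good for $\lambda$ whenever $k$ is sufficiently large and $R\le\delta k$.
\end{enumerate}
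\end{lemma}

\begin{proof}
For (1), take $T=\lambda^{-1/2}$ and divide $[0,T]$ into $R$ equal intervals. It suffices that the path from $u$ to $v$ has no recovery mark in $[0,T]$, and that its $i$-th edge has a forward arrow in the $i$-th interval for each $i$. This fails with probability at most $(R+1)T+Re^{-\lambda T/R}$, which tends to $0$ as $\lambda\to\infty$.

For (2), first consider a single star with $k$ leaves, and let $k\to\infty$. Put $a=(1-e^{-\lambda/2})/4$, and call the star \emph{lit} if at least $ak$ leaves are infected. We claim that, for some $\kappa=\kappa(\lambda)>0$ and all large $k$:
\begin{itemize}
\item[(a)] a star lit at time $0$ is lit at time $1$ with probability at least $1-e^{-\kappa k}$;
\item[(b)] a star lit at time $0$ has its center infected at time $1$ with probability $1-o(1)$;
\item[(c)] a star whose center is infected at time $0$ is lit at time $1$ with probability $1-o(1)$.
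\end{itemize}

Let $U$ be the set of leaves with no recovery mark in $[0,1]$. Each leaf lies in $U$ independently with probability $1/e>1/3$. For (a) and (b), set $t_0=0$ and $h=\lceil ak/3\rceil$. By Chernoff's bound, with probability $1-e^{-\Omega(k)}$,
\begin{equation}\label{eq:start}
|U|\ge k/3\quad\text{and at least $h$ leaves in $U$ are infected at time $t_0$.}
\end{equation}
For (c), set $t_0=k^{-1/2}$ and $h=\lceil\lambda\sqrt k/3\rceil$. Then \eqref{eq:start} has probability $1-o(1)$. Indeed, the center has no recovery mark before $t_0$ with probability $1-o(1)$, and the number of leaves in $U$ receiving an arrow by then is binomial with mean $(1+o(1))\lambda\sqrt k/e$.

Condition on $U$ and on the history up to $t_0$, assume \eqref{eq:start}, and fix $h$ infected leaves in $U$. They stay infected until time $1$ and send arrows to the center at total rate $\lambda h$. Let $I$ be the set of times $t\in[t_0,1]$ such that some such arrow in $(t_0,t]$ is followed by no recovery mark of the center up to time $t$. The center is infected throughout $I$. We have $\P(1\notin I)\le e^{-\lambda h(1-t_0)}+(1+\lambda h)^{-1}$, which proves (b).

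Given the recovery marks of the center in $(t_0,1]$, say $N$ in number, the length of $[t_0,1]\setminus I$ is dominated by a sum of $N+1$ independent exponential variables of rate $\lambda h$. The exponential Markov inequality with parameter $\lambda h/2$ gives, when $t_0\le1/4$,
\[
\P(|I|<1/2)\le e^{-\lambda h/8}\,\E 2^{N+1}\le 2e^{1-\lambda h/8}.
\]
The arrows leaving the center after $t_0$ are independent of $I$. So if $|I|\ge1/2$, each leaf in $U$ independently receives one during $I$ with probability at least $4a$, and is then infected at time $1$. The mean number of these leaves is at least $4ak/3$, and Chernoff's bound proves (a) and (c).

Now take a caterpillar with two hubs $u,v$, and start from $u$ infected. By monotonicity, (a)--(c) apply to both of its stars. Set
\[
q=e^{-2}(1-e^{-\lambda}),\qquad T=\lceil e^{\kappa k/2}\rceil,\qquad \delta=\frac{\kappa}{4\log(1/q)}.
\]
By (c) and (a), the star at $u$ is lit at all the times $1,2,\dots,T$ with probability $1-o(1)$.

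If a vertex is infected, then it, or any prescribed neighbor, is infected one time unit later with probability at least $q$. Hence, by (b) and (c), whenever the star at $u$ is lit, the star at $v$ is lit $R+2$ time units later with conditional probability at least $q^R/4$. The interval $[1,T-1]$ contains $J=\lfloor(T-2)/(R+2)\rfloor$ successive periods of length $R+2$. The probability that the star at $u$ is lit at the start of each, while the star at $v$ is lit at the end of none, is at most $(1-q^R/4)^J$. For $R\le\delta k$ we have $q^R\ge e^{-\kappa k/4}$, so this bound tends to $0$ uniformly in $R$.

Thus, with probability $1-o(1)$, the star at $v$ is lit at some integer time at most $T-1$. By (a) and (b), with probability $1-o(1)$ it is then still lit at time $T-1$, and $v$ is infected at time $T$.
\end{proof}

\begin{lemma}\label{lem:contour}
Suppose that $(k,R)$ is good for $\lambda$, with $T$ as in \eqref{eq:good}. On a $(k,R)$-caterpillar with $\ell$ hubs, the process started with all vertices infected survives until time $2^\ell T$ with probability $1-O(2^{-\ell})$.
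\end{lemma}

\begin{proof}
Let the \emph{sites} be the integer points $(i,t)$ of the rectangle $Q=[1,\ell]\times[0,2^\ell]$ with $i+t$ even. For $i'=i\pm1$, declare the bond from $(i,t)$ to $(i',t+1)$ open if $(u_i,tT)\to(u_{i'},(t+1)T)$ within the caterpillar with the two hubs $u_i,u_{i'}$. Each bond is closed with probability at most $2^{-16}$. The bonds in the columns $[i,i+1]$ with $i$ of a fixed parity are independent, as they use disjoint parts of the graphical representation. Call a site \emph{wet} if it is reached from level $0$ by an open oriented path, and \emph{dry} otherwise. It suffices to find a wet site at the top level.

Suppose that there is none. The diamonds $\{(x,y):|x-i|+|y-t|\le1\}$ around the sites tile $Q$. The wet diamonds cover the bottom side of $Q$ and the dry ones cover the top. Their interface therefore contains a self-avoiding path of diagonal steps from the left side to the right side, with wet diamonds on its right and dry ones on its left. Distinct steps cross distinct bonds. A step that increases $x$ crosses a bond from a wet site to a dry site, and such a bond is closed.

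If the path has $r$ steps, then $r\ge\ell-1$ and at least $r/2$ steps increase $x$. At least $r/4$ of these lie in columns of the same parity. Summing over paths bounds the probability of failure by
\[
(2^\ell+1)\sum_{r\ge\ell-1}4^r\,(2^{-16})^{r/4}=O(2^{-\ell}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:exp}(2) and \ref{thm:subexp}}

By Lemma \ref{lem:contour}, we have $\tau\ge e^{\Omega(n)}$ \whp\ as soon as Lemma \ref{lem:structure} supplies a pair $(k,R)$ that is good for $\lambda$.

For Theorem \ref{thm:exp}(2), condition \eqref{eq:mu} gives some $k\ge1$ with $\mu(k+2)>0$. Fix it, and apply Lemma \ref{lem:good}(1) to the resulting pair.

For Theorem \ref{thm:subexp}, the absence of exponential moments implies
\[
\liminf_{k\to\infty}\frac1k\log\frac1{\mu(k+2)}=0.
\]
So for any $\delta>0$, Lemma \ref{lem:structure} supplies pairs with $k$ arbitrarily large and $R\le\delta k$. Now apply Lemma \ref{lem:good}(2).

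For the upper bound, the process dies in any unit time interval in which there are no arrows and every vertex has a recovery mark. These events are independent over disjoint intervals, and each has probability $e^{-2\lambda m}(1-e^{-1})^n=e^{-O(n)}$. Hence $\tau\le e^{O(n)}$ \whp. \qed

\section{Proof of the structural lemma}\label{sec:structure}

We prove Lemma \ref{lem:structure} by a depth-first search that abandons a branch when it has gone $R$ steps without finding a hub.

\medskip
\emph{Step 1. Parameters.} Let $\nu(j)=j\mu(j)/\E D$. By \eqref{eq:mu}, we can choose an integer $K$ and $\theta\in(0,1)$, depending only on $\mu$, such that
\[
b:=(1-\theta)\sum_{j\le K}(j-1)\nu(j)>1.
\]
Declare a fraction $\theta$ (rounded down) of the vertices of degree $k+2$ to be \emph{special}. Call all other vertices of degree at most $K$ \emph{ordinary}. Put $p=\theta\nu(k+2)$ and define
\[
w_0=0,\qquad w_r=bw_{r-1}+p/2,\qquad R=\min\{r:w_r\ge1\}.
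\]
Since $w_r\ge b^{r-1}p/2$ for $r\ge1$, we have $R\le2+\log_b(2/p)$. This is the required bound on $R$.

\medskip
\emph{Step 2. Exploration.} We reveal the pairing while keeping a stack of unpaired half-edges, each with a \emph{credit} in $\{1,\dots,R\}$. The stack is initially empty. A vertex is \emph{fresh} if none of its half-edges has been paired or stacked. Partners are chosen uniformly among the other unpaired half-edges, and a stacked half-edge that is chosen as a partner leaves the stack. One round goes as follows.
\begin{enumerate}
\item If the stack is empty, choose a fresh vertex of positive degree, call it a \emph{start}, and push one of its half-edges with credit $R$.
\item Pop the top half-edge and pair it. Let $r$ be its credit, $x$ its vertex, and $y$ the vertex of its partner.
\item If $y$ was fresh and ordinary and $r\ge2$, push its other half-edges with credit $r-1$.
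\item If $y$ was fresh and special, pair $k$ of its other half-edges one at a time, stopping if one leads to a vertex that is not fresh. If all $k$ lead to fresh vertices, call $y$ a \emph{hub} and those vertices its \emph{leaves}, and push the last half-edge of $y$ with credit $R$.
\end{enumerate}

Run $\lfloor\ep n\rfloor$ rounds, where $\ep>0$ is small. Below, implicit constants may depend on $\mu$ and $k$, but not on $\ep$. At most $(k+2)\ep n$ vertices cease to be fresh. Since $\sum_v d_v^2=O(n)$, the Cauchy-Schwarz inequality shows that they carry $O(\sqrt\ep\,n)$ half-edges. So, given the past, the following hold up to errors $O(\sqrt\ep)+o(1)$:
\begin{itemize}
\item every partner revealed in the round belongs to a fresh vertex with probability $1$;
\item for each $j\le K$, the vertex $y$ is fresh, ordinary and of degree $j$ with probability at least $(1-\theta)\nu(j)$;
\item the vertex $y$ becomes a hub with probability $p$.
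\end{itemize}

Give a half-edge of credit $r$ the weight $w_r$, and let $W$ be the total weight of the stack. The increments of $W$ are bounded, and (1) only increases $W$. The conditional mean increment in a round is therefore at least
\[
-w_r+bw_{r-1}+pw_R-O(\sqrt\ep)-o(1)\ \ge\ p/2-O(\sqrt\ep)-o(1).
\]
Fix $\ep$ so that this is at least $p/4$ for large $n$. By Azuma's inequality, $W\ge p\ep n/8$ \whp\ at the end of the exploration.

\medskip
\emph{Step 3. Finding the caterpillar.} When $y$ pushes half-edges in (3) or (4), call $x$ its parent. We always pop from the top, so by induction the vertices of the stacked half-edges, read from bottom to top, occur in order along a single line of descent from a start. This line is a path in the graph. Each of its vertices contributes at most $Kw_R$ to $W$, so \whp\ it has $\Omega(n)$ vertices at the end.

Apart from the start, every vertex of the path is ordinary or a hub. The credit drops by one at each ordinary vertex, so at most $R-1$ of them occur in succession. Hence the path contains $\Omega(n)$ hubs, and consecutive hubs are at distance at most $R$. Finally, the leaves of the hubs were fresh when found and never push half-edges, so they are distinct and lie off the path. The part of the path between its first and last hubs, together with these leaves, is the required caterpillar. \qed

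\end{document}
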